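\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\F{\mathbf{F}}
\newcommand\PP{\mathbf{P}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}
\newcommand\NN{\mathcal{N}}
\newcommand\EE{\mathcal{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\Poin{\mathcal{P}}
\newcommand\Kum{\mathcal{K}}
\newcommand\calC{\mathcal{C}}
\newcommand\Rbar{\overline{R}}
\newcommand\Rtil{\widetilde{R}}
\newcommand\tr{\mathsf{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\length}{length}

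\begin{document}

\title{Minimal equations for Edwards models of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the bidegrees and the number of the minimal equations, beyond
those of the Kummer variety, for the Edwards model of a principally
polarized abelian variety of any dimension~$g$. The translation point
may be any point that lies on no symmetric theta divisor. When the
theta divisor is irreducible and the characteristic is not~$2$, exactly
$3^g-2^g$ generators have bidegree $(2,2)$, and for $g\geq2$ the cubic
equations already define the variety as a scheme. For a curve of
genus~$2$, the Jacobian is the singular scheme of a single explicit
biquadratic form on $\PP^3\times\PP^3$. For a translation point of
order~$4$, it has a universal group law over every number field and
every field of odd order $q\geq59$.
\end{abstract}

\maketitle

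\section{Introduction}
\label{section1}

In~\cite{FKM}, Flynn and Khuri-Makdisi carry the Edwards model of an
elliptic curve~\cite{Edwards,BL} over to Jacobians of curves of
genus~$2$, in characteristic different from~$2$. Writing $\kappa$ for
the Kummer map and $t$ for a rational point of order~$4$, they use the
embedding
\begin{equation}\label{eqIota}
\iota(x)=\bigl(\kappa(x),\kappa(x+t)\bigr)
\end{equation}
into $\PP^3\times\PP^3$. Their Theorem~2.27 says that the bigraded
ideal~$I$ of the image is generated by the two Kummer quartics, the
$4$-dimensional spaces $I_{2,1}$ and $I_{1,2}$, and the $36$-dimensional
space~$I_{2,2}$. For a three-parameter family of curves, they deduce
with the help of a computer that $15$ explicit forms generate~$I$. The
map~\eqref{eqIota} goes back to Lubicz and Robert~\cite{LR}, who allow
any dimension and any $t$ with $2t\neq0$. The argument of~\cite{FKM},
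however, depends on both the dimension and the order of~$t$. Kempf's
general theorem on relations~\cite{KempfRings} leaves open the bidegrees
$(3,1)$ and $(1,3)$, which are settled there by explicit theta
identities, and it does not say how much of $I_{2,2}$ is needed.

In this article, we treat a principally polarized abelian variety
$(A,\Theta)$ of any dimension~$g$ over any field, where $\Theta$ is
symmetric. We show that the Kummer equations and the forms of bidegrees
$(2,1)$, $(1,2)$ and $(2,2)$ generate $I$ whenever
$t\notin\Theta+A[2]$. This is the exact range of validity, since for
every other $t$ there are equations of bidegree~$(1,1)$. If $\Theta$ is
irreducible and the characteristic is not~$2$, then the number of
minimal generators of bidegree $(2,2)$ is
\[
3^g-2^g.
\]
For $g=1$ this counts the equation of the Edwards curve, and for $g=2$
it shows that the $15$ forms of~\cite{FKM} are a minimal set. Under the
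same hypotheses, and for $g\geq2$, the forms of bidegrees $(2,1)$ and
$(1,2)$ alone define $\iota(A)$ as a scheme. In genus~$2$ these are the
eight partial derivatives of one form of bidegree $(2,2)$, so that the
surface, like the Edwards curve, is described by a single biquadratic
polynomial.

In Section~\ref{section2}, we obtain the minimal generators in
Theorem~\ref{thmGenerators}. We also treat the remaining points $t$ with
$2t\neq0$ in Theorem~\ref{thmSpecial}, provided that no even theta
constant vanishes and the characteristic is not~$2$; we make no claim
about these points without that proviso. This gives a complete answer
for Jacobians of genus~$2$ outside characteristic~$2$
(Corollary~\ref{corGenus2}). In Section~\ref{section3}, we prove in
Theorem~\ref{thmCubics} that the cubic equations suffice. In
Section~\ref{section4}, we give in Theorem~\ref{thmSingular} a formula
for the biquadratic polynomial, valid for every curve of genus~$2$, and
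write it out for the family of~\cite{FKM}. In Section~\ref{section5}, we
show in Corollary~\ref{corUniversal} that a universal group law exists
over number fields, and over fields of odd order $q\geq59$, without the
conditions on the parameters imposed in Corollary~5.2 of~\cite{FKM}.

\section{Minimal generators in every dimension}
\label{section2}

The goal of this section is Theorem~\ref{thmGenerators}. The study of
equations through kernel bundles and the Fourier--Mukai transform is due
to Kempf~\cite{KempfRings}, Pareschi~\cite{Pareschi}, and Pareschi and
Popa~\cite{PP1,PP2}. The bidegrees of total degree~$4$ lie just outside
the range of the general vanishing theorems, and we shall handle them by
computing the relevant cohomology on $\Theta\times\Theta$.

\subsection*{Preliminaries}
Let $A$ be a principally polarized abelian variety of dimension
$g\geq1$ over a field~$K$, and let $t\in A(K)$. Over an algebraic
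closure $k$ of~$K$, choose a symmetric theta divisor~$\Theta$ and put
$\LL=\OO_A(\Theta)$. The bundle $\LL^2$ is defined over~$K$, being the
pullback of the Poincar\'e bundle to the graph of the polarization. It
gives the Kummer map $\kappa:A\to\PP=\PP^{2^g-1}$, which is finite; we
write $\Kum$ for its reduced image. The assertions of this section and
the next are unaffected by extension of the field, so we work over~$k$.
In particular, ``irreducible'' will mean geometrically irreducible.

We write $T_x$ for translation by~$x$, and $D_x$ for the translate $D+x$
of a divisor~$D$. Put $\Poin_y=T_y^*\LL\otimes\LL^{-1}$, and
\[
\LL_1=\LL^2,\qquad \LL_2=T_t^*\LL^2\cong\LL^2\otimes\Poin_{2t},\qquad
V_{d,e}=H^0(A,\LL_1^d\otimes\LL_2^e).
\]
Thus $\dim V_{d,e}=(2d+2e)^g$ for $d+e>0$. We abbreviate $V_1=V_{1,0}$
and $V_2=V_{0,1}$. The bigraded coordinate ring of $\PP\times\PP$ is
$R=\Sym(V_1\oplus V_2)$. The ideal $I$ of the image of~\eqref{eqIota}
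has components $I_{d,e}=\ker(R_{d,e}\to V_{d,e})$, and we regard
$\Rbar=R/I$ as a subring of $\bigoplus V_{d,e}$. Finally, let
\begin{equation}\label{eqr}
r(t)=\length\bigl(\Theta\cap(t+A[2])\bigr),
\end{equation}
where $A[2]$ is the scheme-theoretic kernel of~$[2]$. So $r(t)=0$ if and
only if $t\notin\Theta+A[2]$. Up to a translation, exchanging the two
factors of $\PP\times\PP$ amounts to replacing $t$ by~$-t$. This
preserves all of our hypotheses, so a statement proved in bidegree
$(d,e)$ also holds in bidegree~$(e,d)$.

Let $\Poin$ be the Poincar\'e bundle on $A\times A$, with restrictions
$\Poin_y$ to the fibres, and let
$\Phi(-)=Rp_{2*}(p_1^*(-)\otimes\Poin)$. We use the following facts from
Sections~2 and~3 of~\cite{Mukai}, which hold in every characteristic.
The functor $\Phi$ is an autoequivalence of the bounded derived category
of~$A$, with inverse $[-1]^*\Phi[g]$. It takes an ample line bundle to a
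vector bundle in degree~$0$. For $n\geq1$, we have
\begin{equation}\label{eqMukai}
\begin{gathered}
\Phi(-\otimes\Poin_y)\cong T_y^*\Phi(-),\qquad
\Phi(\Poin_y)\cong k(-y)[-g],\qquad
\Phi\circ[2]_*\cong[2]^*\circ\Phi,\\
[n]^*\Phi(\LL^{-n})\cong H^g(A,\LL^{-n})\otimes\LL^n[-g].
\end{gathered}
\end{equation}
Here $k(-y)$ is the structure sheaf of the point~$-y$.

\subsection*{The kernel bundle as a transform of the theta divisor}
Let $\MM_i$ be the kernel of the surjection $V_i\otimes\OO_A\to\LL_i$.
Define
\[
\EE=\MM_1\otimes\LL_1,\qquad \EE_x=T_x^*\EE,\qquad
\FF_x=(\LL^{-1}\otimes\Poin_{2x})|_\Theta .
\]
Note that $\EE_t=\MM_2\otimes\LL_2$.

\begin{proposition}\label{propTransform}
For every $x\in A$, we have $\EE_x\cong[2]^*\Phi(\FF_x)[g-1]$.
\end{proposition}
\begin{proof}
By the first formula of~\eqref{eqMukai}, we may take $x=0$. Apply
$[2]^*\Phi[g]$ to the sequence $0\to\LL^{-2}\to\LL^{-1}\to\FF_0\to0$.
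Since $[2]^*\LL\cong\LL^4$, we find that $[2]^*\Phi(\FF_0)[g]$ is the
cone of a map
\[
\phi:H^g(A,\LL^{-2})\otimes\LL^2\longrightarrow\LL^4.
\]
Such a map is given by a linear map $H^g(A,\LL^{-2})\to V_1$ between
spaces of dimension~$2^g$. If this linear map had a kernel, then a shift
of $\LL^2$ would be a direct summand of
$[2]^*\Phi(\FF_0)=\Phi([2]_*\FF_0)$. Applying $\Phi^{-1}$, a shift of a
nonzero vector bundle would be a direct summand of the torsion sheaf
$[2]_*\FF_0$, which is impossible. Hence the linear map is an
isomorphism. It identifies $\phi$ with the evaluation map
$V_1\otimes\LL^2\to\LL^4$, whose cone is $\EE[1]$.
\end{proof}

For $y\in A$, let $Y_y$ be the closed subscheme of $\Theta\times\Theta$
defined by $2(a+b)=-y$. Its projection to $\Theta$ is finite, so
$\dim Y_y\leq g-1$.

\begin{proposition}\label{propCohomology}
Let $x,x',y\in A$.
\begin{enumerate}
\item If $\NN$ is an ample line bundle, then $H^1(A,\EE_x\otimes\NN)=0$
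and $H^1(A,\EE_x\otimes\EE_{x'}\otimes\NN)=0$.
\item $\dim H^1(A,\EE\otimes\Poin_{2x})=r(x)$.
\item $H^1(A,\EE_x\otimes\EE_{x'}\otimes\Poin_y)\cong
H^{g-1}\bigl(Y_y,(\FF_x\boxtimes\FF_{x'})|_{Y_y}\bigr)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n\in\{1,2\}$, and let $s:A^n\to A$ be the flat morphism
$s(a_1,\dots,a_n)=2\sum a_i$. The functor $[2]^*\Phi$ has kernel
$\Poin^2$, and the product of the $n$ pullbacks of $\Poin^2$ to
$A^n\times A$ is $(s\times1)^*\Poin$. For a line bundle $\NN$ on~$A$,
consider the sheaf
$(\FF_{x_1}\boxtimes\dots\boxtimes\FF_{x_n}\boxtimes\NN)\otimes
(s\times1)^*\Poin$. We compute its cohomology by projecting to~$A$, and
also by projecting to~$A^n$. Proposition~\ref{propTransform}, the
K\"unneth formula and flat base change give
\begin{equation}\label{eqExchange}
\begin{split}
&H^1(A,\EE_{x_1}\otimes\dots\otimes\EE_{x_n}\otimes\NN)\\
&\qquad\cong H^{1+n(g-1)}\bigl(A^n,
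(\FF_{x_1}\boxtimes\dots\boxtimes\FF_{x_n})\otimes^{L}s^*\Phi(\NN)\bigr).
\end{split}
\end{equation}
If $\NN$ is ample, then the right hand side is the cohomology of a sheaf
on $\Theta^n$, in a degree greater than $\dim\Theta^n$. This proves~(1).

If $\NN=\Poin_y$, then $s^*\Phi(\NN)=\OO_{s^{-1}(-y)}[-g]$. The right
hand side of~\eqref{eqExchange} is then the hypercohomology in degree
$m=(n-1)(g-1)$ of
\[
(\FF_{x_1}\boxtimes\dots\boxtimes\FF_{x_n})\otimes^L\OO_{s^{-1}(-y)}.
\]
The cohomology sheaves of this complex lie in degrees $\leq0$, and are
supported on $\Theta^n\cap s^{-1}(-y)$, which has dimension at most~$m$.
The hypercohomology is therefore $H^m$ of the ordinary tensor product.
For $n=2$ this is~(3). For $n=1$ and $y=2x$, its dimension is
$r(-x)=r(x)$, which is~(2).
\end{proof}

The next corollary is known. The formula for the corank is Kempf's
\cite{KempfMult}; see~\cite{PSM,PareschiTorsion} for its relation to the
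Fourier--Mukai transform.

\begin{corollary}\label{corMult}
The kernel and the cokernel of $V_1\otimes V_2\to V_{1,1}$ both have
dimension~$r(t)$. If $\NN$ is algebraically equivalent to $\LL^n$ with
$n\geq3$, then $V_i\otimes H^0(\NN)\to H^0(\LL_i\otimes\NN)$ is
surjective.
\end{corollary}
\begin{proof}
For ample $\NN$, the cokernel of the last map is
$H^1(\MM_i\otimes\NN)$. Apply parts (2) and~(1) of
Proposition~\ref{propCohomology}, and note that $V_1\otimes V_2$ and
$V_{1,1}$ both have dimension~$4^g$.
\end{proof}

When $t=0$, the multiplication map kills the tensors
$v\otimes w-w\otimes v$. Hence $r(0)>0$; that is, a symmetric theta
divisor always contains a point of~$A[2]$. In particular, $r(t)=0$
implies $2t\neq0$.

\begin{lemma}\label{lemmaComponents}
The divisor $\Theta$ is reduced. Suppose either that $r(t)=0$, or that
$\Theta$ is irreducible and $2t\neq0$. Then $\dim Y_{2t}\leq g-2$
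\textup{(}so $Y_{2t}$ is empty if $g=1$\textup{)}.
\end{lemma}
\begin{proof}
Let $D$ be an irreducible component of~$\Theta$. We cannot have
$D+D_x\leq\Theta$ for any~$x$, since $D+D_x\sim D_z+D_{x-z}$ for
all~$z$, whereas $h^0(\LL)=1$. So $\Theta$ is reduced, and no other
component of $\Theta$ is a translate of~$D$.

Suppose that $\dim Y_{2t}=g-1$. Then $\Theta$ and $\Theta_s$ have a
common component for some $s\in t+A[2]$. By the above, $D_s=D$ for some
component $D$ of~$\Theta$. If $D=\Theta$, then $s=0$ because the
polarization is principal, and so $2t=0$.

It remains to show that $r(t)>0$ in any case. Let $A_0$ be the largest
abelian subvariety that stabilizes~$D$. Then $D$ is the preimage of an
ample divisor $D'$ on $A/A_0$ with $h^0(D')=1$. As $D'$ gives a
principal polarization, $[-1]^*D'$ is a translate of~$D'$. Hence the
component $[-1]^*D$ of $\Theta$ is a translate of~$D$, and so
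equals~$D$. Thus $D'$ is a symmetric theta divisor, and contains a
$2$-torsion point. Since $A_0(k)$ is divisible, this lifts to a point
$\eta\in D\cap A[2]$. Then $s+\eta\in D_s\subset\Theta$, so $r(t)>0$.
\end{proof}

\subsection*{Consequences for the generators of the ideal}
Let $\Rtil$ be the subring of $\bigoplus V_{d,e}$ with
$\Rtil_{d,e}=V_{d,e}$ for $d,e\geq1$, and $\Rtil_{d,e}=\Rbar_{d,e}$ for
$de=0$. By Corollary~\ref{corMult}, we have $\Rtil=\Rbar$ when $r(t)=0$.

\begin{proposition}\label{propTor}
Assume that $\dim Y_{2t}\leq g-2$.
\begin{enumerate}
\item For $d\geq3$, the Koszul complex
$\bigwedge^2V_1\otimes V_{d-2,1}\to V_1\otimes V_{d-1,1}\to V_{d,1}$ is
exact in the middle.
\item Let $d,e\geq1$ and $d+e\geq4$. Then $\Tor_1^R(\Rtil,k)_{d,e}=0$,
except that $\Tor_1^R(\Rtil,k)_{2,2}\cong H^1(A,\EE\otimes\EE_t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $i,j\in\{1,2\}$, and let $\NN$ be ample. The tensor product of
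$\NN$ with the two complexes $V_i\otimes\OO_A\to\LL_i$ and
$V_j\otimes\OO_A\to\LL_j$ is a resolution of
$\MM_i\otimes\MM_j\otimes\NN$ by sheaves without higher cohomology.
Hence $H^1(\MM_i\otimes\MM_j\otimes\NN)$ is the middle homology of
\begin{equation}\label{eqComplex}
\begin{split}
V_i\otimes V_j\otimes H^0(\NN)
&\xrightarrow{\ \partial\ }
\bigl(V_i\otimes H^0(\LL_j\otimes\NN)\bigr)\oplus
\bigl(V_j\otimes H^0(\LL_i\otimes\NN)\bigr)\\
&\longrightarrow H^0(\LL_i\otimes\LL_j\otimes\NN),
\end{split}
\end{equation}
where $\partial(v\otimes w\otimes b)=(v\otimes wb,\,-w\otimes vb)$.

For (1), take $i=j=1$ and $\NN=\LL_1^{d-2}\otimes\LL_2$. The homology
of~\eqref{eqComplex} is
$H^1(\EE\otimes\EE\otimes\LL^{2d-6}\otimes\Poin_{2t})$. This vanishes
for $d\geq4$ by Proposition~\ref{propCohomology}(1). It vanishes for
$d=3$ by Proposition~\ref{propCohomology}(3) and our assumption. Now if
$c\in V_1\otimes V_{d-1,1}$ maps to zero in $V_{d,1}$, then
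$(c,0)=\partial(\sum v\otimes w\otimes b)$ for some tensor. Adding the
two components gives $c=\sum(v\otimes wb-w\otimes vb)$, which is a
Koszul boundary.

For (2), recall that $\Tor_1^R(\Rtil,k)_{d,e}$ is the middle homology of
\begin{equation}\label{eqKoszul}
\begin{split}
&\bigl({\textstyle\bigwedge^2}V_1\otimes\Rtil_{d-2,e}\bigr)\oplus
\bigl(V_1\otimes V_2\otimes\Rtil_{d-1,e-1}\bigr)\oplus
\bigl({\textstyle\bigwedge^2}V_2\otimes\Rtil_{d,e-2}\bigr)\\
&\qquad\longrightarrow
\bigl(V_1\otimes\Rtil_{d-1,e}\bigr)\oplus
\bigl(V_2\otimes\Rtil_{d,e-1}\bigr)\longrightarrow\Rtil_{d,e}.
\end{split}
\end{equation}
Suppose first that $e=1$, so $d\geq3$. Since
$\Rtil_{d,0}=V_1\cdot\Rtil_{d-1,0}$, every cycle is homologous to one in
$V_1\otimes V_{d-1,1}$, and this is a boundary by~(1). The case $d=1$ is
symmetric.

Suppose now that $d,e\geq2$. If we omit the two summands containing
exterior squares, then \eqref{eqKoszul} becomes~\eqref{eqComplex}, with
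$i=1$, $j=2$ and $\NN=\LL_1^{d-1}\otimes\LL_2^{e-1}$. So the homology
of~\eqref{eqKoszul} is a quotient of
$H^1(\EE\otimes\EE_t\otimes\LL_1^{d-2}\otimes\LL_2^{e-2})$, which is
zero unless $d=e=2$. When $d=e=2$, the omitted summands give no further
boundaries. Indeed, $\Rtil_{0,2}$ is spanned by products $ww'$ with
$w,w'\in V_2$, and the boundary of $(v\wedge v')\otimes ww'$ is
\[
v\otimes v'ww'-v'\otimes vww'
=\partial(v\otimes w\otimes v'w'-v'\otimes w\otimes vw').
\]
The other summand is treated in the same way.
\end{proof}

We can now prove the main result of this section. Note that
$\bigoplus_d I_{d,0}$ is the ideal of $\Kum\subset\PP$, which does not
depend on~$t$.

\begin{theorem}\label{thmGenerators}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension
$g$ over any field~$K$, and let $t\in A(K)$. Then $I_{1,1}=0$ if and
only if $t\notin\Theta+A[2]$. In that case $\iota$ is a closed
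embedding, and a minimal set of bihomogeneous generators of $I$ consists
of:
\begin{itemize}
\item minimal generators of the ideal of~$\Kum$, in each of the two sets
of variables,
\item $2^{2g-1}(2^g+1)-6^g-2^g\dim I_{2,0}$ forms in each of the
bidegrees $(2,1)$ and $(1,2)$, and
\item $\nu=\dim H^{g-1}\bigl(Y_0,(\FF_0\boxtimes\FF_t)|_{Y_0}\bigr)$
forms of bidegree $(2,2)$.
\end{itemize}
We always have $\nu\geq3^g-2^g$, and $\nu=3^g-2^g$ if $\Theta$ is
irreducible and $K$ is not of characteristic~$2$. Moreover,
$I_{d,1}=R_{d-2,0}\cdot I_{2,1}$ and $I_{1,d}=R_{0,d-2}\cdot I_{1,2}$
for all $d\geq2$.
\end{theorem}
\begin{proof}
The first assertion is part of Corollary~\ref{corMult}. Assume that
$r(t)=0$. The composition of $\iota$ with the Segre map is then given by
the complete linear series of the very ample bundle
$\LL_1\otimes\LL_2$, so $\iota$ is a closed embedding.

The minimal generators of $I$ are counted by $\Tor_1^R(\Rbar,k)$, and
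$\Rbar=\Rtil$. Lemma~\ref{lemmaComponents} allows us to apply
Proposition~\ref{propTor}. Hence generators with $d,e\geq1$ occur only
in the three bidegrees listed. The number in bidegree $(2,2)$ is $\nu$,
by Proposition~\ref{propCohomology}(3). In bidegree $(2,1)$, we have
$\dim I_{2,1}=2^{2g-1}(2^g+1)-6^g$, and the forms generated in lower
bidegrees make up the subspace $I_{2,0}\otimes V_2$. The last assertion
of the theorem follows from Proposition~\ref{propTor}(1), since
$\bigoplus_dI_{d,1}$ is the module of relations among the generators
$V_2$ of the $\Sym V_1$-module $\bigoplus_{d\geq0}V_{d,1}$.

It remains to evaluate~$\nu$. The scheme $Y_0$ contains the copy
$\{(a,-a)\}$ of~$\Theta$, on which $\FF_0\boxtimes\FF_t$ restricts to
$\LL_2^{-1}|_\Theta$. Restriction to this copy is surjective on
$H^{g-1}$, as $\dim Y_0=g-1$. The exact sequence
\[
0\to H^{g-1}(\Theta,\LL_2^{-1}|_\Theta)\to
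H^g(A,\LL_2^{-1}\otimes\LL^{-1})\to H^g(A,\LL_2^{-1})\to0
\]
now gives $\nu\geq3^g-2^g$. Outside characteristic~$2$, the scheme $Y_0$
is the disjoint union of the $\Theta\cap\Theta_\eta$ for $\eta\in A[2]$.
If $\Theta$ is irreducible, then those with $\eta\neq0$ have dimension
at most $g-2$, and do not contribute to~$\nu$.
\end{proof}

\begin{remark}
For $g=1,2,3,4$, the space $I_{2,2}$ has dimension $1$, $36$, $784$,
$14400$, while $3^g-2^g$ is $1$, $5$, $19$, $65$. Neither hypothesis for
the equality $\nu=3^g-2^g$ can be dropped. For a product of two elliptic
curves outside characteristic~$2$, six of the other schemes
$\Theta\cap\Theta_\eta$ are elliptic curves on which our bundle has
degree~$-2$, and the rest are finite; so $\nu=5+6\cdot2=17$. For an
ordinary Jacobian of genus~$2$ in characteristic~$2$, the identity
component of $A[2]$ is the kernel of Frobenius. The one-dimensional part
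of $Y_0$ is then twice the antidiagonal of $\Theta\times\Theta$. On it,
our bundle is an extension of line bundles of degrees $-4$ and $-2$
on~$\Theta$; so $\nu=5+3=8$.
\end{remark}

\subsection*{Translation points that lie on a symmetric theta divisor}
From now on, the characteristic is not~$2$. We shall use the standard
fact that all sections of $\LL^2$ are even. Write $H^0(\LL^4)^+$ for the
space of even sections of~$\LL^4$.

\begin{lemma}\label{lemmaEven}
If $\Theta$ is irreducible and $2t\neq0$, then
$H^0(\LL^4)^+\cdot V_2=V_{2,1}$.
\end{lemma}
\begin{proof}
Let $\xi(z,x)=(z+x,z-x)$. For every symmetric line bundle~$\NN$, we have
$\xi^*(\NN\boxtimes\NN)\cong\NN^2\boxtimes\NN^2$ (Section~3
of~\cite{Mumford}). Also $\xi_*\OO$ is the sum of the bundles
$\Poin_\eta\boxtimes\Poin_\eta$, for $\eta\in A[2]$. By the projection
formula, $V_1\otimes V_1$ therefore has a basis
\[
q_\eta(z_1,z_2)=\theta_\eta(z_1+z_2)\,\theta_\eta(z_1-z_2),
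\qquad \eta\in A[2],
\]
where $\theta_\eta$ is a section with divisor~$\Theta_\eta$.

Let $\ell$ be a linear form on $V_{2,1}$ that vanishes on
$H^0(\LL^4)^+\cdot V_2$. For $\rho,\sigma,\tau\in V_1$, the product
$\rho(z+t)\sigma(z-x)\tau(z+x)$ belongs to $V_{2,1}\otimes H^0(\LL^4)$,
where the first factor carries the variable $z$ and the second
carries~$x$. Applying $\ell$ to the first factor defines a linear map
$G:V_1^{\otimes3}\to H^0(\LL^4)$. The section $\sigma(z-x)\tau(z+x)$ is
invariant under $(z,x)\mapsto(-z,-x)$, so it is the sum of a part that
is even in both variables and a part that is odd in both. The first part
contributes nothing to~$G$, so all values of $G$ are odd.

Now $q_\eta(z+t,z-x)$ vanishes for all $z$ when $x+t\in\Theta_\eta$. So
$G(q_\eta\otimes\tau)$ vanishes on $\Theta_{\eta-t}$. Being odd, it also
vanishes on $\Theta_{\eta+t}$. These are distinct irreducible divisors
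whose sum belongs to $|\LL^2|$. Hence $G(q_\eta\otimes\tau)$ is a product
of two sections of $\LL^2$, and is even. We conclude that $G=0$.

For general $x$, Corollary~\ref{corMult} gives
$T_{-x}^*V_1\cdot T_x^*V_1=H^0(\LL^4)$. So $\ell$ vanishes on
$H^0(\LL^4)\cdot V_2$, which is all of $V_{2,1}$ by the same corollary.
\end{proof}

Recall that the classical condition that no even theta constant vanishes
is equivalent to $\Rbar_{2,0}=H^0(\LL^4)^+$. We use it in this form.

\begin{theorem}\label{thmSpecial}
Suppose that $K$ is not of characteristic~$2$, that $\Theta$ is
irreducible, and that no even theta constant vanishes. Let $t\in A(K)$
be any point with $2t\neq0$. Then $\Rbar_{d,e}=V_{d,e}$ whenever
$d,e\geq1$ and $d+e\geq3$. The ideal $I$ is generated by the equations
of $\Kum$ in the two sets of variables, together with the $I_{d,e}$ for
$d,e\geq1$ and $d+e\leq4$.
\end{theorem}
\begin{proof}
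The first assertion follows from Lemma~\ref{lemmaEven} and
Corollary~\ref{corMult}. It shows that $\Rtil/\Rbar$ is concentrated in
bidegree $(1,1)$, so $\Tor_2^R(\Rtil/\Rbar,k)$ is concentrated in total
degree~$4$. Now apply Lemma~\ref{lemmaComponents} and
Proposition~\ref{propTor} to the last term of the exact sequence
\[
\Tor_2^R(\Rtil/\Rbar,k)\to\Tor_1^R(\Rbar,k)\to\Tor_1^R(\Rtil,k).
\qedhere
\]
\end{proof}

\begin{corollary}\label{corGenus2}
Let $A$ be the Jacobian of a curve of genus~$2$ over a field $K$ not of
characteristic~$2$, and let $t\in A(K)$ with $2t\neq0$. The number of
minimal generators of $I$ in each bidegree is as follows, with the same
number in bidegree $(e,d)$ as in bidegree $(d,e)$.
\[
\begin{array}{c|ccccc|c}
 &(1,1)&(2,1)&(3,1)&(2,2)&(4,0)&\text{all bidegrees}\\ \hline
t\notin\Theta+A[2]&0&4&0&5&1&15\\
t\in\Theta+A[2]&1&0&6&20&1&35
\end{array}
\]
\end{corollary}
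\begin{proof}
Here $\Kum$ is a quartic surface, so $I_{2,0}=I_{3,0}=0$, and
$\Rbar_{2,0}$ is all of the $10$-dimensional space $H^0(\LL^4)^+$. The
first row is Theorem~\ref{thmGenerators}. Two distinct symmetric theta
divisors have two points of $A[2]$ in common, and no other points since
$\Theta\cdot\Theta=2$. Hence in the second row $r(t)=1$, and $I_{1,1}$
is spanned by a single form. By Theorem~\ref{thmSpecial}, the spaces
$I_{2,1}$, $I_{3,1}$, $I_{2,2}$ have dimensions $4$, $16$, $36$, and no
further mixed bidegrees need be considered. The multiples of the single
form give subspaces of dimensions $4$, $10$, $16$.
\end{proof}

A point of order~$4$ always falls in the first row, by Lemma~2.7
of~\cite{FKM}. The second row shows that the bidegrees $(3,1)$ and
$(1,3)$ cannot be omitted from Theorem~\ref{thmSpecial}.

\section{Sufficiency of the cubic equations}
\label{section3}

In this section, we shall show in Theorem~\ref{thmCubics} that neither
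the Kummer equations nor the forms of bidegree $(2,2)$ are needed to
define $\iota(A)$ as a scheme. We assume throughout that $g\geq2$, that
$\Theta$ is irreducible, and that the characteristic is not~$2$.

\subsection*{The fibres of the Kummer map}
Let $Z$ be the scheme-theoretic fibre $\kappa^{-1}(\kappa(0))$.
Translation by $\eta\in A[2]$ is induced by an automorphism of~$\PP$, so
the fibre through $\eta$ is $\eta+Z$. The first part of the next lemma
is classical; we include a proof to cover positive characteristic.

\begin{lemma}\label{lemmaFibres}
\begin{enumerate}
\item We have $\kappa(x')=\kappa(x)$ if and only if $x'=\pm x$, and
$\kappa$ is unramified outside $A[2]$.
\item The variety $\Kum$ contains no line.
\item The length of $Z$ is less than $2^g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify all tangent spaces of $A$ by translation. For a smooth point
$a$ of~$\Theta$, let $\omega_a$ be a linear form defining the tangent
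hyperplane there. As $a$ runs over any dense open set of smooth points,
the $\omega_a$ span the cotangent space. For otherwise a nonzero
invariant vector field would be tangent to the reduced divisor~$\Theta$,
and would give a nonzero tangent vector to the kernel of the principal
polarization.

For (1), take $a$ general subject to $x+a\in\Theta$. The divisor
$\Theta_a+\Theta_{-a}\in|\LL^2|$ contains~$x$. It does not contain a
given $x'\neq\pm x$, because $\Theta_{-x}$ differs from $\Theta_{x'}$ and
$\Theta_{-x'}$. If $2x\neq0$, then likewise $x\notin\Theta_a$, so the
divisor is smooth at $x$ with tangent hyperplane $\omega_{x+a}=0$. These
hyperplanes have zero intersection, so $\kappa$ is unramified at~$x$.

For (2), suppose that an integral curve $C\subset A$ maps onto a line.
By~(1), the map has degree at most~$2$. This degree is
$2\Theta\cdot C$, so $\Theta\cdot C=1$. The map $\Theta\times C\to A$
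given by $(a,c)\mapsto c-a$ has fibres $\Theta_x\cap C$, and is
therefore birational. Its inverse gives a dominant rational map from $A$
to $\Theta\subset A$. A rational map between abelian varieties is a
translate of a homomorphism, so $\Theta$ is a translate of an abelian
subvariety. For $g\geq2$, this contradicts its ampleness.

For (3), let $a$ be a smooth point of~$\Theta$. The divisor
$\Theta_a+\Theta_{-a}$ is the pullback of a hyperplane through
$\kappa(0)$, so it contains~$Z$. Its equation at $0$ has leading form
$\omega_a^2$, up to a nonzero scalar. Choose a basis $x_1,\dots,x_g$ of
the cotangent space among the~$\omega_a$. The classes $[\omega_a]$ form
an irreducible set with more than one element, hence an infinite set. So
some $\omega_a$ is proportional to none of the~$x_i$, and then
$\omega_a^2\notin(x_1^2,\dots,x_g^2)$. Thus the associated graded ring
of $\OO_Z$ is a proper quotient of
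$k[x_1,\dots,x_g]/(x_1^2,\dots,x_g^2)$.
\end{proof}

We next use Proposition~2.13 of~\cite{PP1}, in the following form. Let
$\mathcal G$ be a coherent sheaf on~$A$. Suppose that, for each $i>0$,
the set of $y$ with $H^i(\mathcal G\otimes\Poin_y)\neq0$ is empty or has
codimension greater than~$i$. Then for every nonempty open $U\subset A$,
the evaluation map
\begin{equation}\label{eqCGG}
\bigoplus_{y\in U}H^0(\mathcal G\otimes\Poin_y)\otimes\Poin_{-y}
\longrightarrow\mathcal G
\end{equation}
is surjective.

\begin{lemma}\label{lemmaTwoFibres}
Let $\NN$ be algebraically equivalent to $\LL^4$, and let $Z_1,Z_2$ be
disjoint translates of~$Z$. Then every section of $\NN$ is the sum of a
section vanishing on $Z_1$ and a section vanishing on~$Z_2$.
\end{lemma}
\begin{proof}
Say that a line bundle \emph{interpolates} on a finite subscheme if
restriction of its global sections to that subscheme is surjective. Let
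$W$ be the closed set of $y\in A$ such that $\LL^2\otimes\Poin_y$ does
not interpolate on~$Z$. We first show that $W$ has codimension at
least~$2$.

The image of $V_1$ in $H^0(\LL^2|_Z)$ is spanned by a single nowhere
vanishing section. So multiplying a space of sections by $V_1$ does not
change the dimension of its restriction to~$Z$. Also
$\LL^{2d}\otimes\Poin_y$ interpolates on $Z$ for large~$d$. By
Corollary~\ref{corMult}, it follows that $\LL^4\otimes\Poin_y$
interpolates on $Z$ for every~$y$, and that $W$ is contained in the
irreducible divisor $[2](\Theta)$. It is thus enough to find one point
of $[2](\Theta)$ outside~$W$.

Take $y=2a$ with $a\in\Theta$ general, so that $r(a)=1$. Then
$H=V_1\cdot H^0(\LL^2\otimes\Poin_y)$ is a hyperplane in
$H^0(\LL^4\otimes\Poin_y)$. It is stable under every lift to
$\LL^4\otimes\Poin_y$ of a translation by $A[2]$, since such a lift is a
product of lifts to the two factors. Suppose that $y\in W$. Then $H$
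does not surject onto the sections over~$Z$. Being a hyperplane in a
space that does, $H$ contains all the sections that vanish on~$Z$. For
general $w\in A$, consider
\[
H'=\{\sigma\in H^0(\LL^2\otimes\Poin_w)\mid
\sigma\cdot H^0(\LL^2\otimes\Poin_{y-w})\subset H\}.
\]
This is a proper subspace, because the products of sections of these two
bundles span $H^0(\LL^4\otimes\Poin_y)$, by a translate of
Corollary~\ref{corMult}. It is stable under the theta group of
$\LL^2\otimes\Poin_w$, which acts irreducibly on the global sections
(Section~1 of~\cite{Mumford}). Hence $H'=0$. But $H'$ contains every
section vanishing on~$Z$, and there is a nonzero such section by
Lemma~\ref{lemmaFibres}(3). This contradiction shows that $y\notin W$.

Let $\mathcal G=\mathcal I_Z\otimes\LL^2$, where $\mathcal I_Z$ is the
ideal sheaf of~$Z$. Then $H^1(\mathcal G\otimes\Poin_y)=0$ for
$y\notin W$, and $H^i(\mathcal G\otimes\Poin_y)=0$ for all $y$ if
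$i\geq2$. So \eqref{eqCGG} is surjective. After a translation, we may
assume that $Z_1=Z$. Let $U$ be the nonempty open set of $y$ for which
$\NN\otimes\LL^{-2}\otimes\Poin_{-y}$ interpolates on~$Z_2$. We obtain
$y\in U$ and a section $\sigma$ of $\LL^2\otimes\Poin_y$ that vanishes
on $Z_1$ and is invertible on~$Z_2$. The multiples of $\sigma$ in
$H^0(\NN)$ then vanish on $Z_1$ and surject onto $H^0(\NN|_{Z_2})$,
which proves the lemma.
\end{proof}

\subsection*{The scheme defined by $I_{2,1}$ and $I_{1,2}$}
We now combine these lemmas with the last assertion of
Theorem~\ref{thmGenerators}.

\begin{theorem}\label{thmCubics}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension
$g\geq2$, with $\Theta$ irreducible, over a field $K$ not of
characteristic~$2$. Let $t\in A(K)$ with $t\notin\Theta+A[2]$. Then
$\iota(A)$ is the closed subscheme of $\PP\times\PP$ defined by
$I_{2,1}$ and $I_{1,2}$.
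\end{theorem}
\begin{proof}
Let $X_1$ and $X_2$ be the subschemes defined by $I_{2,1}$ and by
$I_{1,2}$, and let $X=X_1\cap X_2\supset\iota(A)$. Write
$\kappa'=\kappa\circ T_t$ and $\Sigma=\kappa(A[2])$. The graded module
$\bigoplus_{d\geq0}V_{d,1}$ has associated sheaf $\kappa_*\LL_2$, so
Theorem~\ref{thmGenerators} gives an exact sequence
\[
I_{2,1}\otimes\OO_\PP(-2)\to V_2\otimes\OO_\PP\to\kappa_*\LL_2\to0 .
\]
Hence $X_1=\Proj\Sym(\kappa_*\LL_2)$. It follows that $X_1$ is a
subscheme of $\Kum\times\PP$, and that its fibre over $u\in\Kum$ is the
linear span of the scheme $\kappa'(\kappa^{-1}(u))$. The symmetric
statements hold for~$X_2$.

Let $u=\kappa(x)$ with $2x\neq0$. By Lemma~\ref{lemmaFibres}(1), the
fibre of $X_1$ over $u$ is the line through the two distinct points
$\kappa'(x)$ and $\kappa'(-x)$. The elements of $I_{1,2}$ restrict to
quadratic forms on this line that vanish at these two points. They are
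not all zero, since $X_2\subset\PP\times\Kum$ and $\Kum$ contains no
line. So the fibre of $X$ over $u$ consists of the two reduced points.
Over the reduced scheme $\Kum\setminus\Sigma$, the schemes $X$ and
$\iota(A)$ are therefore both finite, with all fibres of length~$2$.
Their structure sheaves push forward to vector bundles of rank~$2$, one
a quotient of the other. Hence $X=\iota(A)$ outside $\Sigma\times\PP$.
By symmetry, the same holds outside $\PP\times\Sigma$.

It remains to show that $X$ has no point $(u,y)$ in
$\Sigma\times\Sigma$. For such a point, $Z_1=\kappa^{-1}(u)$ and
$Z_2=\kappa'^{-1}(y)$ are translates of~$Z$, and are disjoint because
$2t\neq0$. Let $f\in R_{1,1}=V_{1,1}$. If $f$ vanishes on~$Z_1$, then the
linear form $f(u,\cdot)$ vanishes on $\kappa'(Z_1)$, and so on its span;
thus $f(u,y)=0$. Similarly $f(u,y)=0$ if $f$ vanishes on~$Z_2$. By
Lemma~\ref{lemmaTwoFibres}, every form of bidegree $(1,1)$ vanishes at
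$(u,y)$, which is absurd.
\end{proof}

The restriction to $g\geq2$ is necessary, since $I_{2,1}=0$ for an
elliptic curve.

\section{A single biquadratic form for Jacobians of genus 2 curves}
\label{section4}

In this section, $A$ is the Jacobian of a curve $\calC$ of genus~$2$
over a field $K$ not of characteristic~$2$, and $t\in A(K)$ lies outside
$\Theta+A[2]$. We shall recover $\iota(A)$ from one polynomial in
Theorem~\ref{thmSingular}. This is analogous to Coble's description of
$A\subset\PP^8$ as the singular locus of a cubic hypersurface, for which
see~\cite{Beauville}.

\subsection*{A matrix factorization of the Kummer quartic}
Let $u=(u_1,\dots,u_4)^\tr$ and $y=(y_1,\dots,y_4)^\tr$ be two copies of
a system of Kummer coordinates over~$K$, and let $Q(u)$ be the quartic
defining~$\Kum$. By Theorem~3.4.1 of~\cite{CF}, there is an explicit
symmetric $4\times4$ matrix of forms, biquadratic in $\kappa(x)$ and
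$\kappa(x')$, that is projectively equal to
$\kappa(x+x')\kappa(x-x')^\tr+\kappa(x-x')\kappa(x+x')^\tr$. Putting
$x'=t$ gives a symmetric matrix $B(u)$ of quadratic forms over~$K$. For
$u=\kappa(x)$, and suitable representatives $y_\pm$ of $\kappa(x\pm t)$,
it satisfies
\begin{equation}\label{eqB}
B(u)=y_+y_-^\tr+y_-y_+^\tr .
\end{equation}
The vectors $y_+$ and $y_-$ are linearly independent when $2x\neq0$.

\begin{proposition}\label{propFactorization}
The determinant of $B$ is a nonzero constant times $Q^2$. The symmetric
matrix $S=QB^{-1}$ has quadratic forms as its entries, and the four
entries of $S(u)y$ are a basis of~$I_{2,1}$.
\end{proposition}
\begin{proof}
Write some basis of $I_{2,1}$ as the entries of $S_0(u)y$, where $S_0$
is a $4\times4$ matrix of quadratic forms. We have $\det S_0\neq0$,
because $X_1\subset\Kum\times\PP$ in the proof of
Theorem~\ref{thmCubics}. For $u=\kappa(x)$, the matrix $S_0(u)$ kills
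both $y_+$ and~$y_-$, since $\iota(\pm x)=(u,y_\pm)$. By~\eqref{eqB},
the quartic entries of $S_0B$ vanish on~$\Kum$. So $S_0B=QN$ for a
constant matrix~$N$.

If $Nw=0$, then $Bw=0$. By~\eqref{eqB}, this gives
$\kappa(x+t)^\tr w=0$ for general~$x$, and so $w=0$. Hence $N$ is
invertible, and $S=N^{-1}S_0$ satisfies $SB=Q\cdot\mathrm{Id}$. Finally,
$\det S$ and $\det B$ both have degree~$8$, their product is $Q^4$, and
$Q$ is irreducible.
\end{proof}

\begin{theorem}\label{thmSingular}
Let $A$ be the Jacobian of any curve of genus~$2$ over a field $K$ not
of characteristic~$2$, and let $t\in A(K)$ with $t\notin\Theta+A[2]$;
for example, $t$ may be any point of order~$4$. Then
\begin{equation}\label{eqF}
F(u,y)=\frac{y^\tr\adj\bigl(B(u)\bigr)\,y}{Q(u)}
\end{equation}
is a nonzero form of bidegree $(2,2)$ over~$K$. Its partial derivatives
with respect to the $y_j$ are a basis of $I_{2,1}$, and those with
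respect to the $u_i$ are a basis of $I_{1,2}$. The singular scheme of
the hypersurface $F=0$ in $\PP^3\times\PP^3$ is $\iota(A)$. Up to a
scalar, $F$ is the only form of bidegree $(2,2)$ that is singular along
$\iota(A)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{propFactorization}, we have $F=y^\tr S(u)y$ up to a
nonzero constant. As $S$ is symmetric, the $\partial F/\partial y_j$ are
a basis of~$I_{2,1}$.

Let a prime denote differentiation with respect to one of the~$u_i$.
Differentiate $SB=Q\cdot\mathrm{Id}$, and multiply on the left by~$B$.
Since $BS$ vanishes on~$\Kum$, we obtain $BS'B=Q'B$ on~$\Kum$.
Substitute~\eqref{eqB} at a general point, and compare coefficients with
respect to the four independent matrices $y_+y_+^\tr$, $y_+y_-^\tr$,
$y_-y_+^\tr$, $y_-y_-^\tr$. The coefficient of the last one gives
$y_+^\tr S'y_+=0$. Thus all the $\partial F/\partial u_i$ vanish
on~$\iota(A)$.

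Now let $G$ be any form of bidegree $(2,2)$ whose partial derivatives
all vanish on $\iota(A)$. By Euler's identity,
\[
\Bigl(\sum_j y_j\otimes\frac{\partial G}{\partial y_j},\
-\sum_i u_i\otimes\frac{\partial G}{\partial u_i}\Bigr)
\]
lies in the kernel of
$(V_2\otimes I_{2,1})\oplus(V_1\otimes I_{1,2})\to I_{2,2}$, and it
determines~$G$. The source of this map has dimension~$32$. Its image has
dimension $36-5=31$, by Theorem~\ref{thmGenerators}. Hence $G$ is a
multiple of~$F$.

The involution $x\mapsto-x-t$ of $A$ exchanges $u$ and~$y$. By
uniqueness, $F(y,u)$ is a nonzero multiple of $F(u,y)$, and so the
$\partial F/\partial u_i$ are a basis of~$I_{1,2}$. The form $F$ lies in
the ideal of its partial derivatives. Its singular scheme is therefore
defined by $I_{2,1}$ and $I_{1,2}$, and is $\iota(A)$ by
Theorem~\ref{thmCubics}.
\end{proof}

\subsection*{The family of Flynn and Khuri-Makdisi}
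Let $a,b,c\in K$, and put
\[
d=b^2c-c+1,\qquad e=ab^2-a-b^2,\qquad f=a+c-1,\qquad h=b^2c+a.
\]
(Our $h$ is called $g$ in~\cite{FKM}.) Assume that
$2abcdefh(a-1)(b^2-1)(c-1)\neq0$. Section~4 of~\cite{FKM} attaches to
these parameters a curve of genus~$2$, a point $t=D_1$ of order~$4$ on
its Jacobian, and Kummer coordinates. It is shown there that $B$ is then
block diagonal, with blocks
$\bigl(\begin{smallmatrix}r_1&r_2\\ r_2&r_3\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}r_4&r_5\\ r_5&r_6\end{smallmatrix}\bigr)$,
where
\begin{align*}
r_1&=b^2(-acf u_1^2+ace\,u_2^2-cef u_3^2+af u_4^2),&
r_2&=-bh(ac\,u_1u_2-fu_3u_4),\\
r_3&=-acd\,u_1^2-ab^2cf u_2^2+adf u_3^2+b^2cf u_4^2,\\
r_4&=ab^2c(cu_1^2+au_2^2-fu_3^2-u_4^2),&
r_5&=abch(u_1u_2-u_3u_4),\\
r_6&=ac(ad\,u_1^2-b^2ce\,u_2^2+de\,u_3^2-b^2fu_4^2).
\end{align*}

\begin{corollary}\label{corExplicit}
The surface defined by the $15$ equations in Theorem~4.2 of~\cite{FKM}
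is the singular scheme of the hypersurface with equation
\[
\sum_{i,j=1}^4\gamma_{ij}u_i^2y_j^2
+2bh\bigl(ac\,u_1u_2y_1y_2-fu_3u_4y_1y_2-fu_1u_2y_3y_4
+fu_3u_4y_3y_4\bigr)=0,
\]
where
\[
(\gamma_{ij})=
\begin{pmatrix}
-acd&-ab^2cf&adf&b^2cf\\
-ab^2cf&ab^2ce&-b^2cef&ab^2f\\
adf&-b^2cef&def&-b^2f^2\\
b^2cf&ab^2f&-b^2f^2&-b^2f
\end{pmatrix}.
\]
The seven quartics among the $15$ equations can all be omitted without
changing the scheme. None of the $15$ can be omitted without changing
the ideal.
\end{corollary}
\begin{proof}
By Proposition~\ref{propFactorization}, both $r_1r_3-r_2^2$ and
$r_4r_6-r_5^2$ are constant multiples of~$Q$. Their coefficients of
$u_1^4$ are $a^2b^2c^2df$ and $a^3b^2c^3d$, with ratio $f/(ac)$. So
\eqref{eqF} is a constant multiple of
\[
(r_3y_1^2-2r_2y_1y_2+r_1y_2^2)
+\frac{f}{ac}(r_6y_3^2-2r_5y_3y_4+r_4y_4^2),
\]
which expands to the form stated. The last two assertions follow from
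Theorem~\ref{thmCubics} and Corollary~\ref{corGenus2}.
\end{proof}

\section{Existence of a universal group law}
\label{section5}

We keep $A=\Pic^0\calC$ as in the previous section, with $\calC$ given
by $Y^2=p(X)$. Our aim is Corollary~\ref{corUniversal}. As explained in
Section~5 of~\cite{FKM}, a universal group law comes from a $K$-rational
divisor in $|\LL^2|$ with no $K$-rational point, and one may look for it
among the sums of two conjugate translates of~$\Theta$. The earlier
construction of Arene, Kohel and Ritzenthaler~\cite{AKR} uses four
conjugate translates, and applies to the model in~$\PP^{15}$. We show
that two translates can be found for every curve, over the fields named
in Theorem~\ref{thmPlane}.

\subsection*{Two conjugate translates of the curve}
Let $\omega$ be the canonical class, and let $P\mapsto\overline P$ be
the hyperelliptic involution. For a class $D$ of degree~$1$, put
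$\calC(D)=\{P-D\mid P\in\calC\}\subset A$. We may take
$\Theta=\calC(\vartheta)$ for a theta characteristic~$\vartheta$. Then
\[
\Delta(D)=\calC(D)+\calC(\omega-D)
=\Theta_{\vartheta-D}+\Theta_{D-\vartheta}
\]
belongs to $|\LL^2|$. Suppose that $D$ is defined over a quadratic
extension of~$K$, with conjugation~$\sigma$, and that
\begin{equation}\label{eqConjugate}
D^\sigma=\omega-D\neq D.
\end{equation}
Then $\Delta(D)$ is defined over~$K$, and is the pullback under $\kappa$
of a plane defined over~$K$. A $K$-rational point $z$ of $\Delta(D)$
lies on both components. Writing $z=P_0-D$ and applying $\sigma$, we
obtain $P_0-D=P_0^\sigma-\omega+D$; that is,
\begin{equation}\label{eqObstruction}
2D\sim P_0+\overline{P_0^\sigma}.
\end{equation}

\begin{theorem}\label{thmPlane}
Let $K$ be a Hilbertian field not of characteristic~$2$ \textup{(}for
example, a number field\textup{)}, or a finite field of odd order
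$q\geq59$. For every curve $\calC$ of genus~$2$ over~$K$, there is a
plane in $\PP^3$, defined over~$K$, that contains no point of
$\kappa(A(K))$.
\end{theorem}
\begin{proof}
First let $K=\F_q$, with Frobenius~$\sigma$. A permutation of the six
Weierstrass points either fixes one of them or preserves a partition
into two triples. So there is a theta characteristic with
$\vartheta^\sigma=\vartheta$. Put
\[
T=\{P\in\calC(k)\mid P^\sigma=\overline P\},\qquad
G=\{z\in A(k)\mid z^\sigma=-z\}.
\]
The group $G$ is finite, and $P-\vartheta\in G$ for all $P\in T$. The
set $T$ corresponds to the rational points of the quadratic twist
of~$\calC$, so the Weil bound gives $\#T\geq q+1-4\sqrt q>29$. If $w$ is
the number of rational Weierstrass points, then the points of $T$ have
$(\#T+w)/2$ distinct $X$-coordinates, all in $\PP^1(\F_q)$. This number
is at least~$15$, and is at least $18$ if $w=6$. On the other hand,
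$\#(G/2G)=\#A[2](\F_q)$ is $16$ if $w=6$, and is at most $8$ otherwise.

Hence there are $P_1,P_2\in T$, with different $X$-coordinates, such
that $P_1-\vartheta$ and $P_2-\vartheta$ are congruent modulo~$2G$. Write
their sum as $2v$ with $v\in G$, and put $D=v+\vartheta$. Then
$2D\sim P_1+P_2\not\sim\omega$, and \eqref{eqConjugate} holds. The only
effective divisor in the class $2D$ is $P_1+P_2$. If $\Delta(D)$ had a
rational point, then \eqref{eqObstruction} would make $X(P_1)$ and
$X(P_2)$ conjugate. They are rational and distinct, so $\Delta(D)$ has
no rational point.

Now let $K$ be Hilbertian. Take the generic point
$P=(X,\sqrt{p(X)})$, and put $D=3P-\omega$. This
satisfies~\eqref{eqConjugate} over the field $K(X)$. The two components
of $\Delta(D)$ meet in a $K(X)$-scheme of length
$\Theta\cdot\Theta=2$. We claim that it has no $K(X)$-point. Such a
point $z$ would be constant, as $A$ contains no rational curve. Then
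$z+3P-\omega$ would be effective for every $P\in\calC$. Taking the six
Weierstrass points, for which $3P-\omega\sim P$, we see that $\calC$ and
its translate by $-z$ have six common points in $\Pic^1\calC$; so $z=0$.
But then $2P-\overline P$ is effective for all~$P$, which is false when
$P\neq\overline P$. This proves the claim.

The intersection is therefore the spectrum of $K(X)(\sqrt\delta)$, for a
nonsquare $\delta\in K(X)$. For all but finitely many $x_0\in K$, the
intersection obtained by specializing $X$ to $x_0$ is the spectrum of
$K[s]/(s^2-\delta(x_0))$. Since $K$ is Hilbertian, there are infinitely
many $x_0$ for which $p(x_0)$ and $\delta(x_0)$ are both nonsquares. All
but finitely many of them give a divisor $\Delta(D)$ over $K$ with no
$K$-rational point.
\end{proof}

\begin{corollary}\label{corUniversal}
Let $K$ and $\calC$ be as in Theorem~\ref{thmPlane}, and let $t\in A(K)$
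have order~$4$. Then there are two quadruples of forms over~$K$, of
multidegree $(1,1,1,1)$ in the coordinates of $\iota(x)$ and
$\iota(x')$, that give the two coordinates of $\iota(x+x')$ for all
$x,x'\in A(K)$.
\end{corollary}
\begin{proof}
We follow Theorems 2.28 and~4.1 of~\cite{FKM}. Put
$\NN=\LL_1\otimes\LL_2$, and let $\xi$ be as in the proof of
Lemma~\ref{lemmaEven}. Since $\Poin_{2t}\cong\Poin_{-2t}$, both
$\xi^*(\LL_1\boxtimes\LL_2)$ and $\xi^*(\LL_2\boxtimes\LL_1)$ are
isomorphic to $\NN\boxtimes\NN$ over~$k$, and hence over~$K$. Also
$H^0(\NN)=R_{1,1}$, as $r(t)=0$. So the entries of the matrices
\[
\kappa(x+x')\,\kappa(x-x'+t)^\tr,\qquad
\kappa(x+x'+t)\,\kappa(x-x')^\tr
\]
are given by forms over $K$ of multidegree $(1,1,1,1)$. Multiply each
matrix by the column of coefficients of the plane in
Theorem~\ref{thmPlane}. For $x,x'\in A(K)$, the results are nonzero
multiples of $\kappa(x+x')$ and of $\kappa(x+x'+t)$.
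\end{proof}

The bound $q\geq59$ comes from our counting argument, and we do not
claim that it is optimal.

\end{document}
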